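\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\Bin}{\mathrm{Binomial}}
\DeclareMathOperator{\Ber}{Bernoulli}
\DeclareMathOperator{\var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of the Gumbel limit for activated random walk]{A short proof of the Gumbel scaling limit for activated random walk on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junge, Kaufman, and Meisel proved that the number of sleeping particles in stationary activated random walk on the complete graph has a Gumbel scaling limit, and that its rescaled variance converges. We give a short proof of their theorem. Optional stopping for one explicit martingale yields an approximate form of the identity $\E[e^G;\,G\le x]=\E(x-G)^+$, which characterizes the Gumbel law. The limit and both tail bounds follow from this one relation. The argument also gives convergence of all moments and allows a wider range of sink probabilities.
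\end{abstract}

\maketitle

\section{Introduction}

Activated random walk (ARW) is a particle system studied as a model of self-organized criticality; see the survey \cite{Rol20}. An active particle jumps at rate $1$ and, when alone at its site, falls asleep at rate $\lambda\in(0,\infty)$. It then stays in place until the arrival of another particle wakes it. We fix $\lambda$ and write $p:=\lambda/(1+\lambda)$.

We work on the complete graph with vertex set $[n]:=\{1,\dots,n\}$, together with a sink. With probability $q_n\in(0,1)$ a jump ends in the sink, where the particle is lost. Otherwise it ends at a uniform site of $[n]$, possibly the site it started from. The \emph{driven-dissipative} chain repeatedly adds an active particle at a uniform site and runs the dynamics until no particle is active. Let $S_n$ be the number of particles under its stationary distribution.

J\'arai, M\"onch, and Taggi \cite{JMT23} considered simple random walk on the complete graph with one sink vertex, which is essentially the case $q_n=1/(n+1)$. They located the stationary particle count at $pn+(1+o(1))\sqrt{p(1-p)n\log n}$. Junge, Kaufman, and Meisel \cite{JKM26} then showed that the fluctuations of $S_n$ are asymptotically Gumbel for a wide range of $q_n$. The purpose of this note is to give a simpler proof of that theorem.

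\subsection{Results}

Following \cite{JKM26}, put $\sigma:=\sqrt{p(1-p)}$, $b:=\log(\sigma/\sqrt{2\pi})$,
\[
r_n:=1/q_n,\qquad a_n:=\sigma\sqrt n,\qquad f_n:=\sqrt{2\log(r_n/\sqrt n)},
\]
and
\[
G_n:=\frac{S_n-pn-a_nf_n}{a_n/f_n}-b.
\]
Let $G$ have distribution function $\exp(-e^{-x})$. Other notation is collected in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Suppose that, for some $\epsilon>0$,
\begin{equation}\label{eq:regime}
\sqrt n\,(\log n)^{1+\epsilon}\ll r_n=\exp(o(n^{1/3})).
\end{equation}
Then $G_n\xrightarrow{d}G$, and $\E[G_n^s]\to\E[G^s]$ for every positive integer $s$. In particular,
\[
\var(G_n)\to\var(G)=\frac{\pi^2}{6}.
\]
\end{theorem}

\subsection{Discussion}

Theorem~\ref{thm:main} contains \cite[Theorem 3]{JKM26}, which asserts convergence in distribution and of the variance when $n^{1/2+\epsilon}\ll r_n=\exp(o(n^{1/3}))$. As observed there, it implies hyperuniformity: $\var(S_n)\sim\pi^2a_n^2/(6f_n^2)=o(n)$.

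The upper bound in \eqref{eq:regime} serves only to make the centering explicit. Remark~\ref{rem:subexp} shows that, with a different centering, it can be relaxed to $r_n=e^{o(n)}$. An extension of this kind was anticipated in \cite[Section 1.5]{JKM26}.

\subsection{Proof overview}

We start from the \emph{binomial update process} of \cite{JKM26}. It consists of $n$ coordinates, initially independent and $\Ber(p)$, and a boundary $B(t)$ with $B(0)=n$. At each integer time, with probability $q_n$, the boundary drops by one. Otherwise a uniformly chosen coordinate is \emph{resampled}, that is, replaced by a fresh $\Ber(p)$ variable. Let $Y(t)$ be the sum of the coordinates at time $t$, and let
\[
\jj:=\min\{t\ge0\colon Y(t)=B(t)\}.
\]
The process continues by the same rules after time $\jj$. The following reduction is \cite[Proposition 5]{JKM26}. We include its proof to keep this note self-contained.

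\begin{proposition}\label{prop:stop}
$S_n$ has the same law as $Y(\jj)=B(\jj)$.
\end{proposition}

Our main step is to choose a function $w$ so that the upward drift of $w(Y(t))$ exactly cancels the downward drift of $B(t)$. Let $V$ be a $\Bin(n,p)$ variable, let $\beta(k):=\P(V=k)$, and let $\theta:=nq_n/(1-q_n)$. Define the increasing function $w$ on $\{0,\dots,n\}$ by
\begin{equation}\label{eq:w}
w(k):=\sum_{j=1}^k\Delta_j,\qquad \Delta_j:=\frac{\theta\,\P(V<j)}{(1-p)\,j\,\beta(j)}.
\end{equation}
We will see that $w(Y(t))+B(t)$ is a martingale until time $\jj$. Optional stopping then gives the following.

\begin{proposition}\label{prop:key}
For all $n\ge1$, $q_n\in(0,1)$, and $k\in\{0,\dots,n\}$,
\[
0\le \E[w(S_n);\,S_n\le k]-\E(k-S_n)^+\le \E\,w(V)\le\theta(1+\log n).
\]
\end{proposition}

On the scale of $G_n$, the function $w$ converges to $e^x$ and the error $\E\,w(V)$ vanishes. Every limit point $X$ of $G_n$ therefore satisfies
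\begin{equation}\label{eq:char}
\E[e^X;\,X\le x]=\E(x-X)^+.
\end{equation}
For the distribution function $F$ of $X$, this is the differential equation $e^xF'(x)=F(x)$, which forces $F(x)=\exp(-e^{-x})$. To get convergence of moments we combine Proposition~\ref{prop:key} with Markov's inequality. Its lower bound controls the left tail of $G_n$ and its upper bound controls the right tail.

\subsection{Comparison to \cite{JKM26}}

To our knowledge, the only earlier proof is that of \cite[Sections 6--8]{JKM26}. After Proposition~\ref{prop:stop}, it proceeds by Poisson clumping in continuous time. Sojourn times above a high level are estimated with the Berry--Esseen theorem and converted into sharp asymptotics for the running maximum. Time is then cut into blocks, whose lengths are controlled by concentration inequalities. The blocks are decoupled by regeneration, and the number of blocks containing a crossing is shown to be nearly Poisson. For the variance, these estimates are made uniform over a growing range of levels. Proposition~\ref{prop:key} replaces all of these steps, leaving only the asymptotics of the explicit sum \eqref{eq:w}. In exchange, we learn nothing about the running maximum.

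The tools we use are classical. Up to the factor $\theta/n$, formula \eqref{eq:w} is the usual expression for the mean passage time of a birth-and-death chain from $0$ to $k$ \cite[Section 2.5]{LP17}. We bound $\E\,w(V)$ with the coupon collector time, a standard strong stationary time \cite[Chapter 6]{LP17} that also supplies the regeneration in \cite{JKM26}. Other martingales were used in \cite{FR12} for hitting times of fixed levels by the Ehrenfest urn, and supermartingales were used in \cite{JMT23} for a different chain of ARW particle counts. Identifying a limit through a characterizing identity is the idea behind Stein's method; see \cite[Section 6.5]{LRS17} for the Gumbel law. What is new here is the use of the martingale $w(Y)+B$ to obtain Proposition~\ref{prop:key}, and the deduction of Theorem~\ref{thm:main} from it.

\subsection{Further questions}

When $\sqrt n\ll r_n=O(\sqrt n\log n)$, the bound $\theta(1+\log n)$ is no longer small compared to $a_n/f_n$. We expect the Gumbel limit to persist in this range, but do not prove it. It would also be interesting to describe the limit law when $r_n/\sqrt n$ tends to a positive constant.

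\subsection{Organization}

Propositions~\ref{prop:stop} and~\ref{prop:key} are proved in Sections~\ref{sec:stop} and~\ref{sec:key}. Section~\ref{sec:setup} fixes the scaling and states Lemma~\ref{lem:w} on the growth of $w$. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and prove the lemma in Section~\ref{sec:w}.

\section{Proof of Proposition~\ref{prop:stop}}\label{sec:stop}

We use two published facts about ARW on a finite set in which the sink is accessible from every site. They hold for general jump probabilities and site-dependent sleep rates \cite[Sections 1.3 and 2.1]{LL24}; the first goes back to \cite{RS12}. Give each site an independent stack of i.i.d.\ jump and sleep instructions. To \emph{topple} a site holding an active particle is to execute its next instruction, where a sleep instruction has no effect unless the particle is alone.
\begin{itemize}
\item \emph{Abelian property.} Almost surely, a finite configuration has no active particles left after finitely many topplings, and the resulting configuration does not depend on the order of the topplings.
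\item \emph{Exact sampling.} The driven-dissipative chain has a unique stationary distribution. It is the law obtained by stabilizing the configuration with one active particle at each site.
\end{itemize}

The argument is that of \cite[Section 2]{JKM26}. Add a vertex $v$, called purgatory there, with sleep rate zero. Send every jump from $[n]$ to $v$. Send a jump from $v$ to the sink with probability $q_n$, and otherwise to a uniform site of $[n]$. Starting with one active particle at each site of $[n]$, we stabilize in two orders.

First, topple $v$ whenever it is occupied. This reproduces the original dynamics, so the final number of particles has the law of $S_n$.

Second, topple $v$ only when $[n]$ has no active particles. At the start each site of $[n]$ topples once and, independently with probability $p$, keeps a sleeping particle. After that, each toppling of $v$ either removes a particle, with probability $q_n$, or sends one to a uniform site $i$. In the latter case $i$ holds one or two active particles. If it holds two, it topples until one has returned to $v$. The next instruction at $i$ then leaves a sleeping particle there with probability $p$, and otherwise empties the site. So the occupation indicator of $i$ has been resampled.

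Thus the occupation indicators of $[n]$ evolve as the coordinates of the binomial update process, and the number of particles in $[n]\cup\{v\}$ evolves as $B$. The procedure ends when $v$ is empty, which is when $Y=B$. By the abelian property, the two orders leave the same number of particles. \qed

\medskip
From now on we take $S_n=Y(\jj)=B(\jj)$.

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Put $\Delta_0:=0$. Since $(1-p)(k+1)\beta(k+1)=p(n-k)\beta(k)$, for $0\le k<n$ we have
\begin{equation}\label{eq:drift}
p(n-k)\Delta_{k+1}-(1-p)k\Delta_k=\theta\,\frac{\P(V\le k)-\P(V<k)}{\beta(k)}=\theta.
\end{equation}
A resampling moves $Y$ from $k$ to $k+1$ with probability $p(n-k)/n$, and to $k-1$ with probability $(1-p)k/n$. By \eqref{eq:drift}, a resampling from any state $k<n$ increases $w(Y)$ by $\theta/n=q_n/(1-q_n)$ in expectation.

The gap $B-Y$ starts nonnegative, changes by at most one per step, and is nonpositive when $B$ reaches $0$. Hence $\jj$ is almost surely finite, and $0\le Y(t)<B(t)\le n$ for $t<\jj$. Before time $\jj$, then, $w(Y)$ has drift $(1-q_n)\theta/n=q_n$ and $B$ has drift $-q_n$. So
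\[
M(t):=w(Y(t\wedge\jj))+B(t\wedge\jj)
\]
is a bounded martingale.

Let $\tau$ be the first time that $B=k$, so that $\{\tau\le\jj\}=\{S_n\le k\}$. On this event
\[
M(\jj)-M(\tau)=w(S_n)+S_n-w(Y(\tau))-k,
\]
and off it $M(\jj)=M(\tau)$. By optional stopping,
\[
\E[w(S_n);\,S_n\le k]-\E(k-S_n)^+=\E[w(Y(\tau));\,S_n\le k].
\]
Given the path of $B$, the coordinates undergo a fixed number of resamplings by time $\tau$, each of which preserves their product law. So $Y(\tau)$ has the law of $V$. As $w\ge0$, the right side lies between $0$ and $\E\,w(V)$.

To bound $\E\,w(V)$, start instead with all coordinates equal to $0$, and resample until every coordinate has been chosen. The final sum has the law of $V$, and the expected number of resamplings is $n\sum_{i=1}^n1/i\le n(1+\log n)$. Each resampling increases $w$ by at most $\theta/n$ in expectation; this holds also from state $n$, where $w$ is maximal. Since $w(0)=0$, optional stopping gives $\E\,w(V)\le\theta(1+\log n)$. \qed

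\section{Setup for the proof of Theorem~\ref{thm:main}}\label{sec:setup}

\subsection{Restatement}

Assume \eqref{eq:regime}, so that $1\ll f_n\ll n^{1/6}$. Suppressing the dependence on $n$, let
\[
\ell:=\frac{a_n}{f_n},\qquad m:=\lfloor pn+a_nf_n+b\ell\rfloor,\qquad k_x:=m+\lfloor x\ell\rfloor\quad(x\in\R).
\]
Then
\begin{equation}\label{eq:scales}
1\ll\ell\ll a_n\ll a_nf_n\ll n\qquad\text{and}\qquad m-pn\sim a_nf_n=a_n^2/\ell.
\end{equation}
In particular, for fixed $x$ we have $k_x-pn\sim a_nf_n$, and $pn<k_x<n$ when $n$ is large. Set
\[
X_n:=\frac{S_n-m}{\ell},
\]
so that $\{X_n\le x\}=\{S_n\le k_x\}$ and $k_{X_n}=S_n$. Since $|X_n-G_n|\le1/\ell\to0$, it suffices to prove Theorem~\ref{thm:main} with $X_n$ in place of $G_n$.

\subsection{The growth of $w$}

The next lemma concerns only the binomial distribution.

\begin{lemma}\label{lem:w}
Under \eqref{eq:regime}, the following hold.
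\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E\,w(V)=o(\ell)$.
\item $w(k_x)/\ell\to e^x$ for each fixed $x\in\R$. In particular, $w(m)\sim\ell$.
\item For all large $n$, we have $w(k)\ge\frac{\ell}{2}\,e^{(k-m)/(6\ell)}$ whenever $m\le k\le n$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Tail bounds}

Let $L:=\lceil2w(m)\rceil$. By Lemma~\ref{lem:w} we may take $n$ so large that $L\le3\ell$, that $w(m)+\E\,w(V)\le2\ell$, and that (c) holds.

For $0\le k\le m$, Markov's inequality and the lower bound in Proposition~\ref{prop:key} give
\begin{equation}\label{eq:left}
L\,\P(S_n\le k-L)\le\E(k-S_n)^+\le w(m)\,\P(S_n\le k).
\end{equation}
Thus $\P(S_n\le k-L)\le\frac12\P(S_n\le k)$ for every integer $k\le m$. Iterating,
\begin{equation}\label{eq:left-tail}
\P(X_n\le-3j)\le\P(S_n\le m-jL)\le2^{-j},\qquad j=0,1,2,\dots
\end{equation}

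For the right tail, fix an integer $j\ge0$ and let $k:=k_{j+1}\wedge n$. By Lemma~\ref{lem:w}(c) and the upper bound in Proposition~\ref{prop:key},
\begin{equation}\label{eq:right-tail}
\begin{split}
\tfrac{\ell}{2}\,e^{j/6}\,\P(j<X_n\le j+1)&\le\E[w(S_n);\,S_n\le k]\\
&\le(j+1)\ell+\E(m-S_n)^++\E\,w(V)\\
&\le(j+3)\ell.
\end{split}
\end{equation}
The last step uses $\E(m-S_n)^+\le w(m)$, which follows from \eqref{eq:left}.

By \eqref{eq:left-tail} and \eqref{eq:right-tail}, the variables $X_n$ have exponential tails, uniformly in large $n$. So $(X_n)$ is tight and $(X_n^s)$ is uniformly integrable for each positive integer $s$. It remains to show that every subsequential limit in distribution has the law of $G$.

\subsection{Identifying the limit}

Suppose that $X_n\xrightarrow{d}X$ along a subsequence. Let $F$ be the distribution function of $X$, and let $x$ be a continuity point of $F$.

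Extend $w$ by zero to the negative integers. The functions $u\mapsto w(k_u)/\ell$ are nonnegative and nondecreasing, and they converge pointwise to $e^u$ by Lemma~\ref{lem:w}(b). Since $e^u$ is continuous and vanishes at $-\infty$, the convergence is uniform on $(-\infty,x]$. Now apply Proposition~\ref{prop:key} with $k=k_x$, divide by $\ell$, and use Lemma~\ref{lem:w}(a). This gives
\[
\E[e^{X_n};\,X_n\le x]=\E(x-X_n)^++o(1).
\]
On the left, the integrand is a bounded function of $X_n$ that is continuous except at $x$. On the right we have uniform integrability. Passing to the limit yields \eqref{eq:char}, that is,
\[
\int_{(-\infty,x]}e^u\,dF(u)=\int_{-\infty}^xF(u)\,du.
\]
This holds for a dense set of $x$, so the measures $e^u\,dF(u)$ and $F(u)\,du$ coincide. Hence $F$ is absolutely continuous with $F'(u)=e^{-u}F(u)$, and so $F(u)\exp(e^{-u})$ is constant. Letting $u\to\infty$ shows that the constant is $1$. \qed

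\section{Proof of Lemma~\ref{lem:w}}\label{sec:w}

We first record two estimates on the increments $\Delta_k$. The local de~Moivre--Laplace theorem \cite[Section VII.3]{Fel68} states that, for integers $k=k(n)$,
\[
\beta(k)\sim\frac{e^{-z^2/2}}{a_n\sqrt{2\pi}}\qquad\text{whenever}\qquad z:=\frac{k-pn}{a_n}=o(n^{1/6}).
\]
For $k=k_x$ with $x$ fixed, we have $z=f_n+(x+b)/f_n+O(1/a_n)$, and therefore $z^2/2=\log(r_n/\sqrt n)+x+b+o(1)$. By the choice of $b$,
\begin{equation}\label{eq:local}
\sigma^2r_n\,\beta(k_x)\to e^{-x}.
\end{equation}
We also have $\theta\sim n/r_n$ and $(1-p)k_x\sim\sigma^2n$, and $\P(V<k_x)\to1$ by Chebyshev's inequality. So \eqref{eq:w} gives the first estimate:
\begin{equation}\label{eq:pointwise}
\Delta_{k_x}\to e^x\qquad\text{for each fixed }x\in\R.
\end{equation}

The second estimate is that, for all large $n$,
\begin{equation}\label{eq:growth}
\Delta_k\ge e^{(k-j)/(6\ell)}\Delta_j\qquad\text{whenever }pn\le j\le k\le n\text{ and }k\ge m.
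\end{equation}
Indeed, for $j\le i<k$, identity \eqref{eq:drift} shows that
\[
\frac{\Delta_{i+1}}{\Delta_i}\ge\frac{(1-p)i}{p(n-i)}=1+\frac{i-pn}{p(n-i)}\ge1+\frac{i-pn}{a_n^2}\ge1.
\]
At least half of these $k-j$ indices satisfy $i\ge(j+k-1)/2$, and hence $i-pn\ge(m-1-pn)/2$. For them, \eqref{eq:scales} shows that the ratio is at least $1+(1+o(1))/(2\ell)\ge e^{1/(3\ell)}$. Multiplying the ratios gives \eqref{eq:growth}.

\begin{proof}[Proof of \textup{(a)}]
Let $\rho:=r_n/\sqrt n$. By \eqref{eq:regime}, $\rho\to\infty$ and $\log n\le\rho^{1/(1+\epsilon)}$ for large $n$. So by Proposition~\ref{prop:key},
\[
\frac{\E\,w(V)}{\ell}\le\frac{\theta(1+\log n)}{\ell}\sim\frac{\sqrt{2\log\rho}\,\log n}{\sigma\rho}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $j_0:=\lceil pn\rceil$. We have $w(j_0)\,\P(V\ge j_0)\le\E\,w(V)$, and $\P(V\ge j_0)\to1/2$ by the central limit theorem. So $w(j_0)=o(\ell)$ by (a).

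Let $g_n(u):=\Delta_{k_u}$ if $j_0<k_u\le k_x$, and $g_n(u):=0$ otherwise. The map $u\mapsto k_u$ takes each integer value on an interval of length $1/\ell$, so
\[
\frac{w(k_x)-w(j_0)}{\ell}=\int_\R g_n(u)\,du.
\]
By \eqref{eq:pointwise}, $g_n(u)\to e^u\mathbf 1_{\{u<x\}}$ for $u\ne x$. For large $n$, \eqref{eq:growth} with $k=k_{|x|}$ and \eqref{eq:pointwise} give
\[
0\le g_n(u)\le\Delta_{k_{|x|}}\,e^{u/6}\,\mathbf 1_{\{u<x+1\}}\le2e^{|x|}\,e^{u/6}\,\mathbf 1_{\{u<x+1\}}\qquad\text{for all }u\in\R.
\]
By dominated convergence, the integral tends to $e^x$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
For large $n$, we have $w(m)\ge\ell/2$ by (b) and $\Delta_m\ge1/2$ by \eqref{eq:pointwise}. So for $0\le d\le n-m$, \eqref{eq:growth} with $j=m$ gives
\[
w(m+d)\ge\frac\ell2+\frac12\sum_{i=1}^de^{i/(6\ell)}\ge\frac\ell2+3\ell\big(e^{d/(6\ell)}-1\big)\ge\frac\ell2\,e^{d/(6\ell)}.\qedhere
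\]
\end{proof}

\begin{remark}\label{rem:subexp}
Weaken the upper bound in \eqref{eq:regime} to $r_n=e^{o(n)}$, and redefine $m$ to be the least integer $k\ge pn$ with $\sigma^2r_n\beta(k)\le1$. Then $(S_n-m)/\ell$ still converges to $G$, in distribution and with all moments.

Our proof for $X_n$ used the upper bound on $r_n$ and the value of $m$ only through \eqref{eq:scales} and \eqref{eq:local}, so it suffices to check these. The first half of \eqref{eq:scales} holds because $1\ll f_n\ll\sqrt n$. Next, uniformly for $pn\le k\le pn+2a_nf_n$,
\begin{equation}\label{eq:ratio}
\log\frac{\beta(k)}{\beta(k+1)}=\log\Big(1+\frac{k+1-p-pn}{p(n-k)}\Big)\sim\frac{k+1-p-pn}{a_n^2}.
\end{equation}
Summing over $k$ and using $\beta(\lceil pn\rceil)=\Theta(n^{-1/2})$, we get for fixed $c\in(0,2)$ that
\[
\log\big(\sigma^2r_n\,\beta(\lfloor pn+c\,a_nf_n\rfloor)\big)=(1-c^2+o(1))f_n^2/2.
\]
Since $\beta$ decreases above $pn$, it follows that $m$ exists for large $n$ and that $m-pn\sim a_nf_n$. The quantity in \eqref{eq:ratio} is then $(1+o(1))/\ell$, uniformly for $k=m+O(\ell)$. Together with the minimality of $m$, this gives $\sigma^2r_n\beta(m)\to1$, and then \eqref{eq:local}.
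\end{remark}

\section{Notation}\label{sec:notation}

Limits are taken as $n\to\infty$ with $p$ fixed. For positive sequences, $g\ll h$ means $g/h\to0$, and $g\sim h$ means $g/h\to1$. The symbols $o$, $O$, and $\Theta$ have their usual meanings. We write $x\wedge y:=\min(x,y)$ and $x^+:=\max(x,0)$. For a random variable $Z$ and an event $A$, we write $\E[Z;\,A]:=\E[Z\mathbf 1_A]$, and $\E(x-Z)^+$ denotes the expectation of $(x-Z)^+$. Convergence in distribution is written $\xrightarrow{d}$.

\end{document}
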